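\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title[The optimal constant in a spherical transportation inequality]{The optimal constant in the logarithmic transportation inequality on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40, 49Q22}
\keywords{convex bodies, optimal transportation, transportation inequalities, dual Minkowski problem, cone measure}

\begin{document}

\begin{abstract}
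Let $K$ be the Kantorovich functional on $S^{n-1}$ with the cost $\log \frac{1}{\langle x,y\rangle}$, and let $q_n$ be the largest constant such that $\Ent(\nu)\ge q_n K(\sigma,\nu)$ for all symmetric probability measures $\nu$. Kolesnikov proved that $q_n\ge n$. We show that $q_n=n+\kappa\sqrt n+O(1)$ with an explicit $\kappa=1.98\ldots$, and that $q_n\ge n+2$ in every dimension. It follows that the isotropic dual Minkowski problem has non-constant even solutions for exponents far below the threshold $2n$ of linear stability. We also settle the trace inequality for cone measures which Kolesnikov conjectured as a generalization of his theorem: it is true for $n=2$ and false for every $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Let us first recall the Gaussian picture. Talagrand's inequality \cite{Tal} for the standard Gaussian measure $\gamma$ reads
$$
\Ent_\gamma(\nu)\ge \frac12 W_2^2(\gamma,\nu).
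$$
For infinitesimal even perturbations of $\gamma$ it improves by a factor of two. This gain is not global: the constant $\frac12$ remains optimal in the class of symmetric measures \cite{BK}. What survives is a remainder term, which is a transportation cost built from the function
\begin{equation}\label{N}
N(t)=|t|-\log(1+|t|)
\end{equation}
(see \cite{BK}, \cite{CE}). This function grows linearly, so on $\mathbb R^n$ the remainder cannot compete with $W_2^2$. In this paper we show that on the sphere a remainder of this kind does improve the constant, and we compute by how much.

Let $\sigma$ be the uniform probability measure on $S^{n-1}$, $n\ge2$. Put $\Ent(\nu)=\int\rho\log\rho\,d\sigma$ if $\nu=\rho\cdot\sigma$, and $\Ent(\nu)=+\infty$ if $\nu$ has no density. We consider
$$
K(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi,\qquad
c(x,y)=\begin{cases}\log\frac1{\langle x,y\rangle},&\langle x,y\rangle>0,\\ +\infty,&\langle x,y\rangle\le0,\end{cases}
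$$
where $\Pi(\mu,\nu)$ is the set of couplings. V.~Oliker \cite{Oliker} used this cost to solve the Aleksandrov problem. A.~Kolesnikov \cite{Kol} proved that
\begin{equation}\label{main}
\Ent(\nu)\ge q\,K(\sigma,\nu)\quad\text{for every symmetric probability measure }\nu
\end{equation}
with $q=n$. Without symmetry $K(\sigma,\nu)$ may be infinite while the entropy is finite. We denote by $q_n$ the largest $q$ for which (\ref{main}) holds.

Fradelizi, Gozlan, Sadovsky and Zugmeyer \cite{FGSZ} extended the result of \cite{Kol} to the inequality $\Ent(\mu)+\Ent(\nu)\ge nK(\mu,\nu)$ for two symmetric measures; see also \cite{KLR}. This is a dual form of the Blaschke--Santal\'o inequality, and its constant cannot be increased because ellipsoids give equality.

We have not found (\ref{main}) stated with any $q>n$. However, some information on $q_n$ can be extracted from works on the isotropic dual Minkowski problem
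\begin{equation}\label{dual}
h\,\bigl(h^2+|\nabla h|^2\bigr)^{\frac{q-n}{2}}\det D^2h=1,
\end{equation}
where $\nabla$ is the spherical gradient and $D^2h=h\cdot{\rm Id}+\nabla^2h$. If $h=1$ is the only even solution, then (\ref{main}) holds (see Section 2). H.~Li and Y.~Wan \cite{LW}, developing the method of Ivaki and Milman \cite{IM}, proved such uniqueness for
$$
q\le n-2+2\sqrt{\frac{2n+1}{n+1}},
$$
a number smaller than $n+0.83$. In the plane Y.~Liu and J.~Lu \cite{LL} reached $q=4$, partly by numerical estimates. On the other side, the constant solution is unstable for $q>2n$, and in this range non-constant even solutions exist \cite{CCL}. Thus $q_2=4$ should be regarded as known, whereas for $n\ge3$ these results place $q_n$ only between $n+O(1)$ and $2n$.

Our main result determines $q_n$ up to a bounded error. Set
\begin{equation}\label{kappa}
G(t)=\frac12\log(1+t^2),\qquad \lambda=\min_{t>0}\frac{t}{G(t)}=2.485\ldots,\qquad \kappa=\lambda\sqrt{\frac2\pi}=1.98\ldots
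\end{equation}

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that for all $n\ge2$
$$
\bigl|q_n-n-\kappa\sqrt n\bigr|\le C.
$$
\end{theorem}

The nearly extremal measures are far from $\sigma$. They correspond to the Minkowski sum of a ball and a segment of comparable length. We make no attempt to optimize $C$, and for low dimensions we have the following explicit bounds.

\begin{theorem}\label{T2}
One has $q_2=4$, and $n+2\le q_n<2n$ for every $n\ge3$.
\end{theorem}

The exact value of $q_n$ for $n\ge3$ remains open. In geometric terms the results read as follows, where $h_\Omega$ and $r_\Omega$ are the support and the radial function of $\Omega$.

\begin{corollary}\label{C1}
Let $q\ge n$. The inequality
$$
\Bigl(\int_{S^{n-1}} r_\Omega^q\,d\sigma\Bigr)^{1/q}\le\exp\int_{S^{n-1}}\log h_\Omega\,d\sigma
$$
holds for all symmetric convex bodies $\Omega\subset\mathbb R^n$ if and only if $q\le q_n$. For every $q>q_n$, in particular for $q>n+\kappa\sqrt n+C$, equation (\ref{dual}) has a non-constant smooth even solution with $h>0$, $D^2h>0$.
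\end{corollary}

For suitable non-constant right-hand sides in (\ref{dual}), non-uniqueness is known for all $q>n$ \cite{XY}.

The proof in \cite{Kol} goes through the case $h=1$ of the inequality
\begin{equation}\label{conj}
\frac1{n-1}\int_{S^{n-1}}\Tr\bigl[(D^2f)^{-1}D^2h\bigr]\,d\mu_h\ge\int_{S^{n-1}}\frac hf\,d\mu_h .
\end{equation}
Here $f,h$ are even support functions and $\mu_h$ is the normalized cone measure, that is, the probability measure proportional to $h\det D^2h\cdot\sigma$. The general case was conjectured in \cite{Kol} as a route to uniqueness in the even log-Minkowski problem.

\begin{theorem}\label{T3}
Let $f,h$ range over smooth positive even functions with $D^2f>0$, $D^2h>0$. If $n=2$, then (\ref{conj}) holds, with equality only for constant $f/h$. If $n\ge3$, then the ratio of the right-hand side to the left-hand side can be arbitrarily large.
\end{theorem}

This does not conflict with the recently announced proof of the log-Brunn--Minkowski inequality \cite{OAI}, which we do not use.

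Our method is averaging over great circles, and it does not rely on the Blaschke--Santal\'o inequality. As in \cite{BK} and \cite{CE}, the deficit is bounded from below by an integral of $N$ applied to a Hessian. To this integral we apply a version of the Maurey--Pisier rotation argument \cite{Pisier}. A stability estimate for the length of centrally symmetric curves (Lemma \ref{curve}) keeps the total loss bounded.

\section{Preliminaries: three forms of the transportation inequality}

{\bf Notations.} Throughout, $m=n-1$, $B$ is the unit ball, and integrals with respect to $\sigma$ are taken over $S^{n-1}$. Let $\cS$ be the class of even $h\in C^\infty(S^{n-1})$ with $h>0$ and $D^2h>0$. Every $h\in\cS$ is the support function of a symmetric convex body $\Omega$. We write
$$
X(x)=h(x)x+\nabla h(x),\qquad T=\frac{X}{|X|}.
$$
The map $X\colon S^{n-1}\to\partial\Omega$ is the inverse Gauss map. It is odd, its differential is $D^2h$, and $|X|=r_\Omega(T)$ (see \cite{Schneider}). The map $T$ is a diffeomorphism of the sphere with Jacobian $h\det D^2h/|X|^n$. Define the scale-invariant functionals
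$$
\cK(h)=\int G\Bigl(\frac{|\nabla h|}{h}\Bigr)d\sigma=\int\log\frac{|X|}{h}\,d\sigma,
$$
$$
\cD(h)=m\int\log h\,d\sigma-\int\log\det D^2h\,d\sigma .
$$

We have $\log r_\Omega(y)-\log h(x)\le c(x,y)$, with equality for $y=T(x)$. Hence $T$ is an optimal transportation of $\sigma$ onto $\nu=\sigma\circ T^{-1}$. Together with the change of variables formula this gives, as in \cite{Kol},
\begin{equation}\label{EK}
K(\sigma,\nu)=\cK(h),\qquad \Ent(\nu)=n\cK(h)+\cD(h).
\end{equation}

For a symmetric convex body $\Omega$ set
$$
\Phi_q(\Omega)=\log\int r_\Omega^q\,d\sigma-q\int\log h_\Omega\,d\sigma .
$$
This functional is scale-invariant and vanishes on balls. The next lemma is standard in the theory of the dual Minkowski problem.

\begin{lemma}\label{max}
Let $q\ge n$. Then $\Phi_q$ attains its maximum on symmetric convex bodies. After a dilation, the support function of any maximizer belongs to $\cS$ and solves (\ref{dual}).
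\end{lemma}

\begin{proof}
Normalize $\Omega$ to have circumradius one. Then $\int\log h_\Omega\,d\sigma\ge\int\log|x_1|\,d\sigma>-\infty$ and $\int r_\Omega^q\,d\sigma\le|\Omega|/|B|$. So the volumes of a maximizing sequence stay away from zero, and a maximizer exists by the Blaschke selection theorem.

By \cite[Lemma 5.1]{HLYZ}, the $q$-th dual curvature measure of a maximizer is a multiple of $\sigma$. This is the weak form of (\ref{dual}), up to a constant which is removed by dilation. By \cite[Theorem 1.5]{BF}, if a convex body contains the origin in its interior and its dual curvature measure has a positive H\"older density, then $h\in C^{2,\alpha}$ and $D^2h>0$. Schauder theory gives $h\in C^\infty$. (These results are collected in this form in \cite[Section 2]{XY}.)
\end{proof}

\begin{lemma}\label{equiv}
For $q\ge n$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] inequality (\ref{main}) holds;
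\item[(ii)] $\cD(h)\ge(q-n)\cK(h)$ for all $h\in\cS$;
\item[(iii)] $\Phi_q(\Omega)\le0$ for all symmetric convex bodies $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{EK}), (i) implies (ii).

Assume (ii), and let $\Omega$ be a maximizer whose support function $h$ solves (\ref{dual}). The Jacobian of $T$ equals $r_\Omega(T)^{-q}$, so $\nu=\sigma\circ T^{-1}$ has density $r_\Omega^q$. Therefore $\int r^q_\Omega\,d\sigma=1$ and $\Ent(\nu)=q\int\log|X|\,d\sigma$. It follows that
$$
\Phi_q(\Omega)=q\cK(h)-\Ent(\nu)=(q-n)\cK(h)-\cD(h)\le0 .
$$

Assume (iii). The cost $c$ is non-negative and lower semicontinuous. By Kantorovich duality \cite[Theorem 1.3]{Villani}, $K(\sigma,\nu)$ is the supremum of $\int\varphi\,d\sigma+\int\psi\,d\nu$ over continuous functions with $\varphi(x)+\psi(y)\le c(x,y)$. For symmetric $\nu$ we may take $\varphi,\psi$ even. The convex hull $\Omega$ of the points $e^{\psi(y)}y$ satisfies $r_\Omega\ge e^\psi$ and $h_\Omega\le e^{-\varphi}$. By the variational formula for entropy and (iii),
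$$
q\int\psi\,d\nu\le\Ent(\nu)+\log\int r_\Omega^q\,d\sigma\le\Ent(\nu)-q\int\varphi\,d\sigma .
$$
This proves (i).
\end{proof}

Corollary \ref{C1} follows from these two lemmas and Theorem \ref{T1}. Indeed, for $q>q_n$ the maximum of $\Phi_q$ is positive, so the maximizer is not a ball.

\section{Averaging over great circles}

Let $(x,v)$ be a uniformly distributed orthonormal pair in $\mathbb R^n$. We denote the expectation by $\E$, and the expectation in $v$ for fixed $x$ by $\E_v$. Given $x$, the vector $v$ is uniform on the unit sphere of the $m$-dimensional space $x^\perp$. We write $v_1,\dots,v_m$ for its coordinates in an orthonormal basis of $x^\perp$. Consider the random great circle
$$
\gamma(t)=x\cos t+v\sin t .
$$
For every $t$ the pair $(\gamma(t),\gamma'(t))$ has the same law as $(x,v)$. For $h\in\cS$, the $\pi$-periodic function $g=h\circ\gamma$ satisfies
\begin{equation}\label{restr}
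g'=\langle\nabla h(\gamma),\gamma'\rangle,\qquad g+g''=\langle D^2h(\gamma)\gamma',\gamma'\rangle>0 .
\end{equation}
If $M$ is a positive definite operator on $x^\perp$ and $\varphi$ is convex on $(0,\infty)$, then $\varphi(\langle Mv,v\rangle)\le\langle\varphi(M)v,v\rangle$. Hence
\begin{equation}\label{jensen}
m\,\E_v\,\varphi(\langle Mv,v\rangle)\le\Tr\varphi(M).
\end{equation}

\begin{lemma}\label{order}
For every $h\in\cS$ and every convex function $\varphi$ on $(0,\infty)$
$$
m\int\varphi(h)\,d\sigma\le\int\Tr\varphi(D^2h)\,d\sigma .
$$
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{green}
\frac12\int_0^\pi(g+g'')\sin t\,dt=\frac{g(0)+g(\pi)}2=g(0).
\end{equation}
By Jensen's inequality, $\varphi(h(x))\le\frac12\int_0^\pi\varphi(g+g'')\sin t\,dt$. Take the expectation and apply (\ref{restr}) and (\ref{jensen}).
\end{proof}

\begin{remark}
The choices $\varphi(t)=-\log t$ and $\varphi(t)=1/t$ already give both inequalities of \cite{Kol}: (\ref{main}) with $q=n$, and (\ref{conj}) with $h=1$.
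\end{remark}

Next we need the sharp planar inequality. It can be deduced from \cite{LL}. We give a short proof in the spirit of \cite{IM}.

\begin{lemma}\label{plane}
Every smooth $\pi$-periodic function $g>0$ with $g+g''>0$ satisfies
$$
\int_0^\pi\log\frac{g}{g+g''}\,dt\ge\int_0^\pi\log\Bigl(1+\frac{g'^2}{g^2}\Bigr)dt .
$$
\end{lemma}

\begin{proof}
This is statement (ii) of Lemma \ref{equiv} for $n=2$, $q=4$. By Lemmas \ref{max} and \ref{equiv} it suffices to show that every $h\in\cS$ with
\begin{equation}\label{ode}
h(h+h'')(h^2+h'^2)=1
\end{equation}
is constant. Put $u=h^2/2$. We have $\int_0^\pi h^3h''\,dt=-3\int_0^\pi h^2h'^2\,dt$ and $\int_0^\pi hh'^2h''\,dt=-\frac13\int_0^\pi h'^4\,dt$. Therefore
\begin{align*}
\int_0^\pi(u''^2-4u'^2)\,dt&=\int_0^\pi\Bigl(h^2h''^2-4h^2h'^2+\frac13h'^4\Bigr)dt\\
&=\int_0^\pi h(h+h'')(hh''-h'^2)\,dt .
\end{align*}
By (\ref{ode}) the last integrand is the derivative of $\arctan(h'/h)$, so the integral vanishes. Thus $u'$ gives equality in the Wirtinger inequality for $\pi$-periodic functions, and $h^2=a+b\cos2(t-t_0)$.

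For such a function $h+h''=d/h^3$ and $h^2+h'^2=2a-d/h^2$, where $d=a^2-b^2>0$. Now (\ref{ode}) is a quadratic equation for $h^{-2}$, and $h$ is constant by continuity.
\end{proof}

\begin{proposition}\label{circles}
Every $h\in\cS$ satisfies
$$
\cD(h)\ge m\,\E\log\Bigl(1+\frac{\langle\nabla h,v\rangle^2}{h^2}\Bigr)\ge2\cK(h).
$$
In particular, $q_n\ge n+2$.
\end{proposition}

\begin{proof}
By (\ref{jensen}) with $\varphi=-\log$, by (\ref{restr}) and by Lemma \ref{plane},
$$
\cD(h)\ge\frac m\pi\,\E\int_0^\pi\log\frac g{g+g''}\,dt\ge\frac m\pi\,\E\int_0^\pi\log\Bigl(1+\frac{g'^2}{g^2}\Bigr)dt .
$$
This is the first inequality. For the second one, note that for every $p\ge0$
$$
m\,\E_v\log(1+p^2v_1^2)=\E_v\log\prod_{i=1}^m(1+p^2v_i^2)\ge\log(1+p^2).
$$
\end{proof}

\section{The deficit in high dimension}

In this section we prove the lower bound in Theorem \ref{T1}.

{\bf Assumption.} We fix $h\in\cS$ normalized by $\int h\,d\sigma=1$, and set
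$$
A=D^2h-{\rm Id},\qquad w=|X-x|=\sqrt{(h-1)^2+|\nabla h|^2}.
$$
The letters $C,C_0,C_1,\dots$ denote absolute constants, and ``large $n$'' means larger than an absolute constant.

The smallest positive eigenvalue of $-\Delta$ on even functions is $2n$, hence
\begin{equation}\label{poinc}
\int(h-1)^2\,d\sigma\le\frac1{2n}\int|\nabla h|^2\,d\sigma\le\frac1{2n}\int w^2\,d\sigma .
\end{equation}
Put $\tau=m\,\E|v_1|$ and $\beta=\int|x_1|\,d\sigma$. A standard Gaussian vector $Z$ in $\mathbb R^k$ satisfies $k/\sqrt{k+1}\le\E|Z|\le\sqrt k$. This gives
\begin{equation}\label{tau}
\sqrt{\frac{2m}\pi}\le\tau\le\sqrt{\frac{2n}\pi},\qquad \sqrt{\frac2{\pi n}}\le\beta\le\sqrt{\frac2{\pi m}} .
\end{equation}
Finally, the function (\ref{N}) is convex and increasing on $[0,\infty)$, and $N(s)=s^2\int_0^1\frac{u\,du}{1+us}$ there. Consequently $N(s)\le s^2/2$, the function $N(s)/s^2$ is decreasing, and $N(s)/s$ is concave on $(0,\infty)$.

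\begin{lemma}\label{deficit}
One has
$$
\cD(h)\ge\frac m{\tau^2}\,\E\,N(\tau|Av|)-\frac14\int w^2\,d\sigma .
$$
\end{lemma}

\begin{proof}
Let $F(t)=t-\log(1+t)$ for $t>-1$. Since $\int\Tr A\,d\sigma=m\int(h-1)\,d\sigma=0$,
$$
\cD(h)=\int\Tr F(A)\,d\sigma-m\int F(h-1)\,d\sigma .
$$
The function $F-N$ is convex, because $(1+t)^{-2}\ge(1+|t|)^{-2}$. We apply Lemma \ref{order} to $\varphi(t)=(F-N)(t-1)$ and then use (\ref{poinc}):
$$
\cD(h)\ge\int\Tr N(A)\,d\sigma-m\int N(h-1)\,d\sigma\ge\int\Tr N(A)\,d\sigma-\frac14\int w^2\,d\sigma .
$$

It remains to check that $\E_vN(\tau|Av|)\le\frac{\tau^2}m\Tr N(A)$ at every point. Take coordinates in which $A$ is diagonal, with eigenvalues $a_i$. As $N(s)/s^2$ is decreasing, $N(\tau|Av|)\le\sum_iN(\tau a_iv_i)$. Now apply Jensen's inequality to the concave function $\psi(s)=N(s)/s$ and the weight $|v_i|$. Since $\E_v|v_i|=\tau/m$ and $\E_vv_i^2=1/m$, we get
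$$
\E_vN(\tau a_iv_i)=\tau|a_i|\,\E_v\bigl[|v_i|\,\psi(\tau|a_iv_i|)\bigr]\le\frac{\tau^2}m|a_i|\,\psi(|a_i|)=\frac{\tau^2}mN(a_i).
$$
\end{proof}

The next lemma is the key step. A centrally symmetric closed curve $Y$ has length at least $4\max|Y|$. We show that replacing the speed $|Y'|$ by $N(|Y'|)$ costs only an additive constant, provided that $\max|Y|$ is replaced by the mean of $|Y|$.

\begin{lemma}\label{curve}
Let $Y\in C^1(\mathbb R,\mathbb R^n)$ satisfy $Y(t+\pi)=-Y(t)$, and let $J=\frac12\int_0^\pi N(|Y'|)\,dt$. Then
\begin{equation}\label{J1}
J\ge\frac\pi2\,N\Bigl(\frac2\pi\max|Y|\Bigr)
\end{equation}
and
\begin{equation}\label{J2}
J\ge\frac1\pi\int_0^\pi|Y|\,dt-6 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\int_0^\pi|Y'|\,dt$. Then $\ell\ge|Y(t+\pi)-Y(t)|=2|Y(t)|$ for all $t$, and (\ref{J1}) follows from Jensen's inequality.

Consider the $\pi$-periodic function $d=\ell/2-|Y|\ge0$. We claim that for $\delta>0$
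\begin{equation}\label{arc}
\int_0^\pi\mathbf 1_{\{d\le\delta\}}\,|Y'|\,dt\le8\delta .
\end{equation}
We may assume that $\delta<\ell/2$ and, after shifting the parameter, that $d(0)\le\delta$. Let $t\in[0,\pi]$ satisfy $d(t)\le\delta$, and put $s=\int_0^t|Y'|$. Then $s\ge|Y(t)-Y(0)|$ and $\ell-s\ge|Y(t)+Y(0)|$. By the parallelogram law,
$$
s^2+(\ell-s)^2\ge2|Y(t)|^2+2|Y(0)|^2\ge(\ell-2\delta)^2\ge\ell^2-4\ell\delta .
$$
Thus $s(\ell-s)\le2\ell\delta$, and so $\min(s,\ell-s)\le4\delta$. This proves (\ref{arc}).

Writing $(1+d)^{-2}=\int_d^\infty2(1+\delta)^{-3}d\delta$, we obtain from (\ref{arc})
$$
\int_0^\pi\frac{|Y'|}{(1+d)^2}\,dt\le\int_0^\infty\frac{16\,\delta}{(1+\delta)^3}\,d\delta=8 .
$$
Moreover, $\log(1+|Y'|)\le2\log(1+d)+|Y'|/(1+d)^2$. Hence
\begin{align*}
J&=\frac\ell2-\frac12\int_0^\pi\log(1+|Y'|)\,dt\\
&\ge\frac1\pi\int_0^\pi\bigl(|Y|+d-\pi\log(1+d)\bigr)dt-4 .
\end{align*}
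Since $d-\pi\log(1+d)\ge\pi-1-\pi\log\pi>-2$, we get (\ref{J2}).
\end{proof}

\begin{proposition}\label{lower}
For large $n$
$$
\cD(h)\ge(\kappa\sqrt n-C_1)\int G(w)\,d\sigma+\frac1{20}\int w^2\,d\sigma .
$$
\end{proposition}

\begin{proof}
For every $y\in S^{n-1}$ we have $h(x)\ge|\langle X(y),x\rangle|$. Integration in $x$ gives $|X(y)|\le1/\beta$. So by (\ref{tau}), for large $n$,
\begin{equation}\label{wmax}
w\le1+\sqrt{\pi n/2}\le2\tau .
\end{equation}

Fix a great circle $\gamma$ and put $Y=\tau\,(X(\gamma)-\gamma)$. Then $Y(t+\pi)=-Y(t)$, $|Y|=\tau w(\gamma)$ and $Y'=\tau A(\gamma)\gamma'$. We claim that the quantity $J$ of Lemma \ref{curve} satisfies
\begin{equation}\label{claim}
J\ge\frac1\pi\int_0^\pi\Bigl[(\lambda\tau-C_0)\,G(w(\gamma))+\frac13w(\gamma)^2\Bigr]dt .
\end{equation}
Let $M=\max_tw(\gamma(t))$.

Suppose first that $M\le\frac12$. By (\ref{J1}) and the monotonicity of $N(s)/s^2$,
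$$
J\ge2\pi M^2N(\tau/\pi)=M^2\bigl(2\tau-2\pi\log(1+\tau/\pi)\bigr).
$$
The right-hand side of (\ref{claim}) is at most $M^2(\lambda\tau/2+1/3)$, because $G(t)\le t^2/2$. Since $\lambda<4$, the claim follows for large $n$.

Suppose now that $M>\frac12$. Then (\ref{J1}) gives $J\ge\frac\pi2N(\tau/\pi)\ge\tau/3$ for large $n$. Hence $J+6\le(1+18/\tau)J$, and (\ref{J2}) yields
$$
J\ge\frac{\tau-18}\pi\int_0^\pi w(\gamma)\,dt .
$$
By (\ref{wmax}) it is enough to show that
$$
(\tau-18)\,s\ge(\lambda\tau-C_0)G(s)+\frac{s^2}3\qquad\text{for }0\le s\le2\tau .
$$
Choose an absolute constant $s_0$ such that $\lambda G(s)\le s/6$ for $s\ge s_0$. For $s_0\le s\le2\tau$ the right-hand side is at most $\frac56\tau s$, which suffices for large $n$. For $s\le s_0$ we have $s^2/3\le CG(s)$, and $s\ge\lambda G(s)$ by the definition of $\lambda$. So the inequality holds with $C_0=18\lambda+C$. This proves (\ref{claim}).

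We now average over $\gamma$. Note that $\E J=\frac\pi2\,\E N(\tau|Av|)$, and $\frac{2m}{\pi\tau^2}\ge\frac mn$ by (\ref{tau}). Lemma \ref{deficit} and (\ref{claim}) give
$$
\cD(h)\ge\frac mn(\lambda\tau-C_0)\int G(w)\,d\sigma+\Bigl(\frac m{3n}-\frac14\Bigr)\int w^2\,d\sigma .
$$
By (\ref{tau}) the first coefficient is at least $\kappa\sqrt n-C_1$. The second one is at least $\frac1{20}$ for $n\ge10$.
\end{proof}

It remains to compare $\int G(w)\,d\sigma$ with the transportation cost. The difficulty comes from the points where $h$ is small.

\begin{lemma}\label{cost}
For large $n$
$$
\cK(h)\le\Bigl(1+\frac{160}{\sqrt n}\Bigr)\int G(w)\,d\sigma+\frac1{40\sqrt n}\int w^2\,d\sigma+\frac{24}m\,\cD(h).
$$
\end{lemma}

\begin{proof}
Put $p=|\nabla h|/h$. We have $\E_vv_1^4\le3/m^2$, so by the Paley--Zygmund inequality $v_1^2\ge\frac1{2m}$ with probability at least $\frac1{12}$. Hence at the points where $p\ge n$
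$$
\E_v\log(1+p^2v_1^2)\ge\frac1{12}\log\Bigl(1+\frac p2\Bigr)\ge\frac1{24}\log(1+p)\ge\frac1{24}G(p).
$$
By Proposition \ref{circles}, $\int_{\{p\ge n\}}G(p)\,d\sigma\le\frac{24}m\cD(h)$.

At the points where $p<n$ we claim that
\begin{equation}\label{point}
G(p)\le\Bigl(1+\frac{160}{\sqrt n}\Bigr)G(w)+\frac{\sqrt n}{20}(1-h)^2 .
\end{equation}
Note that $p\le w/h$, so (\ref{point}) is clear if $h\ge1$. If $h\le\frac12$, it follows from $G(p)\le G(n)\le\sqrt n/80$, which holds for large $n$. If $\frac12<h<1$, put $\zeta=\frac{4w^2}{1+4w^2}$. Then
$$
G\Bigl(\frac wh\Bigr)-G(w)=\int_1^{1/h}\frac{w^2s^2}{1+w^2s^2}\,\frac{ds}s\le2\zeta(1-h)\le\frac{20}{\sqrt n}\,\zeta^2+\frac{\sqrt n}{20}(1-h)^2 ,
$$
and $\zeta^2\le\zeta\le\frac{4w^2}{1+w^2}\le8G(w)$. This proves (\ref{point}). Integrate it and apply (\ref{poinc}).
\end{proof}

\begin{corollary}\label{lowerq}
For large $n$ one has $q_n\ge n+\kappa\sqrt n-C$.
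\end{corollary}

\begin{proof}
Let $k=(\kappa\sqrt n-C_1)/(1+160/\sqrt n)$. For large $n$ we have $0<k<2\sqrt n$, since $\kappa<2$. Multiply the inequality of Lemma \ref{cost} by $k$ and use Proposition \ref{lower}:
$$
k\,\cK(h)\le\Bigl(1+\frac{48\sqrt n}m\Bigr)\cD(h).
$$
Thus $\cD(h)\ge(\kappa\sqrt n-C)\cK(h)$. By scale invariance this holds for all $h\in\cS$, and Lemma \ref{equiv} applies.
\end{proof}

\section{Sharpness}

We test the inequality on two families of bodies. The first one consists of sums of a ball and a segment.

\begin{proposition}\label{upper}
For $n\ge5$
$$
q_n-n\le\frac{\kappa\sqrt m}{1-\kappa/\sqrt m}.
$$
\end{proposition}

\begin{proof}
Let $a$ be a point where the minimum in (\ref{kappa}) is attained, and let $h_\varepsilon=1+a\sqrt{x_1^2+\varepsilon^2}$. This is the support function of the sum of $B$ and an ellipsoid, so $h_\varepsilon\in\cS$ and $D^2h_\varepsilon\ge{\rm Id}$. Therefore
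$$
\cD(h_\varepsilon)\le m\int\log h_\varepsilon\,d\sigma,\qquad \limsup_{\varepsilon\to0}\int\log h_\varepsilon\,d\sigma\le a\beta .
$$
The corresponding maps $X_\varepsilon$ are uniformly bounded, satisfy $|X_\varepsilon|\ge1$, and converge almost everywhere to $x+a\,{\rm sign}(x_1)e_1$. The norm of this vector is at least $\sqrt{1+a^2}$. Hence $\liminf_{\varepsilon\to0}\cK(h_\varepsilon)\ge G(a)-a\beta$, and Lemma \ref{equiv} gives
$$
(q_n-n)\bigl(G(a)-a\beta\bigr)\le ma\beta .
$$
Divide by $G(a)=a/\lambda$ and note that $\lambda\beta\le\kappa/\sqrt m<1$ by (\ref{tau}).
\end{proof}

The second family consists of ellipsoids close to the ball.

\begin{proposition}\label{ell}
One has $q_n\le2n$, and the inequality is strict for $n\ge3$.
\end{proposition}

\begin{proof}
Let $E=\Lambda B$, where $\Lambda$ is symmetric, $\det\Lambda=1$, and $h_E$ is proportional to $\sqrt{1+\varepsilon x_1^2}$ on the sphere. Computing $\int_E|z|^{q-n}dz$ in two ways, we get $\int r_E^q\,d\sigma=\int h_E^{q-n}\,d\sigma$. Also $\int h_E^{-n}\,d\sigma=|E^\circ|/|B|=1$. Set
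$$
V=\log h_E-\int\log h_E\,d\sigma=\frac\varepsilon2\Bigl(x_1^2-\frac1n\Bigr)+O(\varepsilon^2).
$$
Then
\begin{align*}
\Phi_q(E)&=\log\int e^{(q-n)V}d\sigma-\log\int e^{-nV}d\sigma\\
&=\frac{(q-n)^2-n^2}2\int V^2\,d\sigma+\frac{(q-n)^3+n^3}6\int V^3\,d\sigma+O(\varepsilon^4).
\end{align*}
If $q>2n$, this is positive for small $\varepsilon>0$. If $q=2n$ and $n\ge3$, it is again positive for small $\varepsilon>0$, because
$$
\int\Bigl(x_1^2-\frac1n\Bigr)^3d\sigma=\frac{8(n-1)(n-2)}{n^3(n+2)(n+4)}>0 .
$$
In both cases (\ref{main}) fails by Lemma \ref{equiv}, so $q>q_n$.
\end{proof}

Theorem \ref{T2} follows from Propositions \ref{circles} and \ref{ell}. For large $n$, Theorem \ref{T1} follows from Corollary \ref{lowerq} and Proposition \ref{upper}. The remaining finitely many dimensions are covered by Theorem \ref{T2} after enlarging $C$.

\section{The trace inequality for cone measures}

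In this section we prove Theorem \ref{T3}. The planar case is another application of (\ref{green}).

\begin{proof}[Proof of Theorem \ref{T3} for $n=2$]
Write $\rho_h=h+h''$ and $\rho_f=f+f''$. By (\ref{green}),
$$
h(s)=\frac12\int_0^\pi|\sin(t-s)|\,\rho_h(t)\,dt ,
$$
and the same formula holds for $f$. The Cauchy--Schwarz inequality gives
$$
\frac{h(s)^2}{f(s)}\le\frac12\int_0^\pi|\sin(t-s)|\,\frac{\rho_h(t)^2}{\rho_f(t)}\,dt .
$$
Multiply by $\rho_h(s)$, integrate over $s\in[0,\pi]$, and use the formula for $h$ once more:
$$
\int_0^\pi\frac hf\,h\rho_h\,ds\le\int_0^\pi\frac{\rho_h}{\rho_f}\,h\rho_h\,dt .
$$
This is (\ref{conj}). Equality holds exactly when $\rho_f/\rho_h$ is constant, that is, when $f/h$ is constant.
\end{proof}

For $n\ge3$ we use the fact that the left-hand side of (\ref{conj}) sees only the shapes of the facets of a polytope, and not their positions. We translate the facets so that they lie on the boundary of a very thin body.

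\begin{proof}[Proof of Theorem \ref{T3} for $n\ge3$]
Fix $0<\varepsilon<\frac14$.

{\it Step 1. A polytope.} Choose a finite symmetric set of unit vectors $u_i$ so dense that
$$
Q=\{z:\langle z,u_i\rangle\le1\text{ for all }i\}\subset\sqrt{1+\varepsilon^2}\,B .
$$
Since $n-1\ge2$, a generic choice ensures that the projections $u_i'$ of the $u_i$ onto $e_n^\perp$ are non-zero and have pairwise distinct directions $\omega_i=u_i'/|u_i'|$. Let $P=Q\cap\{|z_n|\le\frac12\}$.

From now on the index $i$ runs over the facets $F_i$ of $P$, and $u_i$ is the outer normal of $F_i$. Two facets are horizontal, with normals $\pm e_n$, and each of them contains an $(n-1)$-dimensional ball of radius $\frac12$. Every other facet satisfies $F_i\subset u_i+\varepsilon B$, and we call it lateral. The normalized cone measure $\mu_P$ is supported on the vectors $u_i$. As $P\subset2B$, we have $\mu_P(\{e_n\})\ge c_n$ with $c_n>0$ independent of $\varepsilon$.

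{\it Step 2. Translations.} Put $z_i=R\omega_i-u_i$ for the lateral facets, and $z_i=\mp(\frac12-2\varepsilon)e_n$ for $u_i=\pm e_n$. For large $R$,
\begin{equation}\label{sep}
\max_{z\in F_j+z_j}\langle z,u_i\rangle<h_P(u_i)+\langle z_i,u_i\rangle\qquad\text{whenever }j\ne i .
\end{equation}
Indeed, if $u_i=\pm e_n$, the right-hand side equals $2\varepsilon$ and the left-hand side is at most $\varepsilon$. If $F_i$ is lateral, the right-hand side equals $R|u_i'|$. The left-hand side is then at most $R|u_i'|\langle\omega_i,\omega_j\rangle+\varepsilon$ for lateral $F_j$, and it does not depend on $R$ for horizontal $F_j$.

Choose disjoint closed caps $U_i$ of a common radius centered at $u_i$. We take them so small that, for all $x\in U_i$, inequality (\ref{sep}) holds with $x$ in place of $u_i$, and the face of $P$ with outer normal $x$ lies in $F_i$. Let $U_i'$ be the concentric caps of half the radius, and let $U'=\bigcup_iU_i'$.

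{\it Step 3. Smoothing.} Take $h_k\in\cS$ converging uniformly to $h_P$, and let $X_k$ be the corresponding inverse Gauss maps. Let $g_k$ be the support function of the convex hull of the symmetric set
$$
\bigcup_i\bigl(X_k(U_i)+z_i\bigr).
$$
As $k\to\infty$, all limit points of the sets $X_k(U_i)$ lie in $F_i$. By the choice of the caps, for large $k$ we therefore have
$$
g_k(x)=h_k(x)+\langle z_i,x\rangle\qquad\text{for }x\in U_i .
$$
In particular, $g_k$ is smooth on $U_i$ and $D^2g_k=D^2h_k$ there.

Average $g_k$ over rotations with respect to a smooth probability density concentrated near the identity. This gives a smooth even support function $\tilde g_k$. If the density is concentrated enough, then $|\tilde g_k-g_k|\le1/k$ everywhere and $D^2\tilde g_k\ge\frac12D^2h_k$ on $U'$. Set
$$
f_k=\tilde g_k+\varepsilon h_k\in\cS .
$$

{\it Step 4. Conclusion.} The function $\frac1m\Tr[(D^2f_k)^{-1}D^2h_k]$ is at most $2$ on $U'$ and at most $1/\varepsilon$ everywhere. By the weak continuity of surface area measures \cite{Schneider}, $\mu_{h_k}\to\mu_P$ weakly, so $\mu_{h_k}(U')\to1$. Hence
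$$
\limsup_{k\to\infty}\frac1m\int\Tr\bigl[(D^2f_k)^{-1}D^2h_k\bigr]\,d\mu_{h_k}\le2 .
$$
On the other hand, on the cap $U_i'$ centered at $e_n$ the functions $h_k/f_k$ converge uniformly to a continuous function. Its value at $e_n$ is $\frac{1/2}{2\varepsilon+\varepsilon/2}=\frac1{5\varepsilon}$. Thus
$$
\liminf_{k\to\infty}\int\frac{h_k}{f_k}\,d\mu_{h_k}\ge\frac{c_n}{5\varepsilon}.
$$
Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} F.~Barthe, A.V.~Kolesnikov, Mass transport and variants of the logarithmic Sobolev inequality, J. Geom. Anal. 18 (2008), 921--979.

\bibitem{BF} K.J.~B\"or\"oczky, F.~Fodor, The $L_p$ dual Minkowski problem for $p>1$ and $q>0$, J. Differential Equations 266 (2019), 7980--8033.

\bibitem{CCL} H.~Chen, S.~Chen, Q.-R.~Li, Variations of a class of Monge--Amp\`ere-type functionals and their applications, Anal. PDE 14 (2021), 689--716.

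\bibitem{CE} D.~Cordero-Erausquin, Transport inequalities for log-concave measures, quantitative forms, and applications, Canad. J. Math. 69 (2017), 481--501.

\bibitem{FGSZ} M.~Fradelizi, N.~Gozlan, S.~Sadovsky, S.~Zugmeyer, Transport-entropy forms of direct and converse Blaschke--Santal\'o inequalities, arXiv:2307.04393.

\bibitem{HLYZ} Y.~Huang, E.~Lutwak, D.~Yang, G.~Zhang, Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems, Acta Math. 216 (2016), 325--388.

\bibitem{IM} M.N.~Ivaki, E.~Milman, Uniqueness of solutions to a class of isotropic curvature problems, Adv. Math. 435 (2023), 109350.

\bibitem{Kol} A.V.~Kolesnikov, Mass transportation functionals on the sphere with applications to the logarithmic Minkowski problem, Mosc. Math. J. 20 (2020), 67--91; arXiv:1807.07002.

\bibitem{KLR} A.V.~Kolesnikov, G.V.~Livshyts, L.~Rotem, Blaschke--Santal\'o inequalities with respect to costs, arXiv:2610.19085.

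\bibitem{LW} H.~Li, Y.~Wan, Uniqueness of solutions to some classes of anisotropic and isotropic curvature problems, arXiv:2309.14194.

\bibitem{LL} Y.~Liu, J.~Lu, On the number of solutions to the planar dual Minkowski problem, arXiv:2209.15385.

\bibitem{Oliker} V.~Oliker, Embedding $S^n$ into $\mathbb R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$, Adv. Math. 213 (2007), 600--620.

\bibitem{OAI} OpenAI, The logarithmic Brunn--Minkowski conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{Pisier} G.~Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Schneider} R.~Schneider, Convex bodies: the Brunn--Minkowski theory, 2nd ed., Cambridge University Press, 2014.

\bibitem{Tal} M.~Talagrand, Transportation cost for Gaussian and other product measures, Geom. Funct. Anal. 6 (1996), 587--600.

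\bibitem{Villani} C.~Villani, Topics in optimal transportation, Amer. Math. Soc., 2003.

\bibitem{XY} G.~Xiong, K.-W.~Yang, The uniqueness and non-uniqueness of solutions to the even dual Minkowski problem, arXiv:2608.01912.

\end{thebibliography}

\end{document}
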